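# Terahertz-bandwidth cavity-free optical isolators and optical circulators in a thermal atomic vapor

Claude

*Autonomous unpublished manuscript*

Magnet-free isolators and circulators based on thermal atoms work near an atomic resonance, which has restricted their bandwidth to about 10 GHz. We show theoretically that an optically pumped alkali vapor, probed midway between its two D lines, removes this restriction. There the nonreciprocal polarization rotation is stationary in frequency and the absorption is very small. With three 10 cm $^{85}$Rb cells and ideal auxiliary optics, we derive an isolation ratio above 71 dB for an isolator and above 41 dB for a four-port circulator throughout a 3.0 THz band. The insertion losses are below 0.23 dB and 0.05 dB for Lorentzian line wings, and the circulator contrast exceeds 0.9998. Cesium gives the same figures over 7.2 THz. We also determine the smallest worst-case routing error attainable with any odd number of identical lossless cells and achromatic reciprocal optics, and show that our circulator attains it. Passive Doppler-based devices with the same column density cannot exceed 0.19 THz.

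*Introduction.* Optical isolators and circulators need a medium that breaks reciprocity [1], and the usual choice is a crystal in a strong magnetic field. Kerr devices avoid the magnet, but dynamic reciprocity prevents them from blocking weak backward light while a signal is present [2]. Xia *et al.* proposed to overcome this with the chiral cross-Kerr response of thermal atoms, and predicted a circulator with fidelity above 0.9 and loss below 1.6 dB [3]. Li *et al.* realized the proposal in $^{85}$Rb, obtaining 20 dB of isolation and a circulator contrast of 0.902 [4].

Many vapor devices have followed. They include a low-loss circulator [5], an isolator with nearly 40 dB of peak isolation and a 1.2 GHz band [6], and further Doppler-based schemes [7–9]. Hu *et al.* used optically induced magnetization and observed both absorptive and dispersive nonreciprocity [10]. The best vapor results known to us are those of Wang *et al.* [11]: 63.4 dB at the peak, 60 dB over 2.1 GHz, and 20 dB over 12.5 GHz. Modulated waveguides [12] reach terahertz bands at moderate isolation, for example 24.5 dB with about 2 dB of loss in a 2 THz device [13], or 24 dB over a 30 nm operating range [14]. It remains difficult to combine high isolation, low loss and a terahertz band without a magnet.

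Here we obtain all three by keeping the optical magnetization of Refs. [10,11] and moving the probe several terahertz from resonance. The rotation produced by a spin-polarized vapor is well known [15] and is used to measure spin polarization [16]. Tuning between the D lines is familiar from spin-dependent dipole traps [17], and composite Faraday isolators have been designed before [18]. Our contributions are the terahertz-band vapor devices with bounds that hold across the whole band, the exact optimum for a multipass circulator, and a bandwidth limit for the Doppler mechanism. All results are analytical, and we report no experiment or simulation.

*System configurations.* Each cell contains $^{85}$Rb and about 0.1 amagat of N$_2$, inside a magnetic shield. A $\sigma^+$ pump on the D$_1$ line polarizes the electron spin along the probe axis $z$. No phase matching is needed, so the pump can enter at a small angle. Let $\mathcal N$ be the column density and $P=2\langle S_z\rangle$ the column-averaged polarization. We take the ground state to be diagonal in $|F,m_F\rangle$ and keep the two D lines, with frequencies $\nu_j=c/\lambda_j$ and oscillator strengths $f_j$.

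A weak probe of frequency $\nu=c/\lambda$ and angular momentum $s=\pm1$ along $z$ is multiplied by $e^{i\Phi_s}$, whichever way it travels. The standard linear response [15,19] is

$$
\Phi_s=\sum_{j=1,2}K_j\left[(1+\eta_jsP)\left\langle\frac{1}{\Delta_j+\xi-i\gamma}\right\rangle+\frac{1-\eta_jsP}{\nu_j+\nu}\right]. \tag{1}
$$

Here $K_j=\mathcal Nr_ecf_j\nu/2\nu_j$, $r_e$ is the classical electron radius, $\Delta_j=\nu_j-\nu$, $\eta_1=-1$ and $\eta_2=1/2$. The half-width is $\gamma$. The brackets denote an average, with nonnegative weights, over the hyperfine, Doppler and collisional offsets $\xi$.

Define $\varphi=(\Phi_++\Phi_-)/2$ and $\theta=(\Phi_+-\Phi_-)/2$. In suitably oriented laboratory axes, the Jones matrix of a cell in both directions is

$$
e^{i\varphi}\mathsf R(\theta),\qquad \mathsf R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}. \tag{2}
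$$

It does not depend on the probe intensity, so dynamic reciprocity does not apply.

We first set $\xi=\gamma=0$. With $A_j=|\eta_j|f_j\lambda_j^3$, Eq. (1) gives the rotation

$$
\theta_0=\mathcal NPr_e\left[\frac{A_1}{\lambda_1^2-\lambda^2}+\frac{A_2}{\lambda^2-\lambda_2^2}\right].
$$

Between the lines the two terms add, while their slopes have opposite signs. Introduce

$$
x=\frac{2\lambda^2-\lambda_1^2-\lambda_2^2}{\lambda_1^2-\lambda_2^2},\qquad x_0=\frac{\sqrt{A_2}-\sqrt{A_1}}{\sqrt{A_2}+\sqrt{A_1}}.
$$

Putting the two terms over a common denominator yields

$$
\theta_0=\theta_m\left[1+\frac{(x-x_0)^2}{1-x^2}\right],\qquad \theta_m=\mathcal NPr_e\frac{(\sqrt{A_1}+\sqrt{A_2})^2}{\lambda_1^2-\lambda_2^2}. \tag{3}
$$

The rotation is thus stationary at $x_0$. Its frequency scale is the fine-structure splitting, 7.1 THz in Rb.

For Rb we use $\lambda_1=794.979$ nm, $\lambda_2=780.241$ nm, $f_1=0.342$ and $f_2=0.696$ [20]. Then $x_0=-0.0097$ and $\theta_m=(8.183\times10^{-16}\,\mathrm{cm^2})\,\mathcal NP$. We choose

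$$
\mathcal NP=8.58\times10^{14}\ \mathrm{cm^{-2}},\qquad 784.5\ \mathrm{nm}\le\lambda\le790.8\ \mathrm{nm}. \tag{4}
$$

This corresponds to a 10 cm cell near 147 °C and a band of 3.04 THz. In this band $|x|<0.43$, so $0.702\le\theta_0\le0.869$.

We now restore $\xi$ and $\gamma$. If $|\xi-i\gamma|\le w$, each averaged term in Eq. (1) differs from $1/\Delta_j$ by at most $w/(|\Delta_j|-w)^2$. Its imaginary part lies between 0 and $\gamma/(|\Delta_j|-w)^2$. The weights $1+\eta_jsP$ are nonnegative and average to one over $s$. With $\alpha=\operatorname{Im}\varphi$, it follows that

$$
|\theta-\theta_0|\le wM,\qquad |\operatorname{Im}\theta|\le\alpha\le\gamma M,\qquad M=\sum_j\frac{K_j}{(|\Delta_j|-w)^2}. \tag{5}
$$

We take $\gamma=1$ GHz [21] and $w=5$ GHz. The latter covers the hyperfine offsets (2 GHz), the collisional shift (1 GHz) and six standard deviations of the Doppler shift (1.6 GHz).

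We also allow $\mathcal NP$ to drift by $\pm1\%$, or about $\pm0.2$ K, with $P\ge0.997$. Then $K_1+K_2\le3.82$ THz and $|\Delta_j|\ge1.99$ THz, so $M<1\ \mathrm{THz^{-1}}$. At every frequency in the band,

$$
\theta=\frac\pi4+\delta+i\kappa,\qquad |\delta|\le0.097,\qquad |\kappa|\le\alpha\le10^{-3}. \tag{6}
$$

The device bounds below use only Eqs. (2) and (6). Collisional wings are not exactly Lorentzian at such large detunings [22], so we also give results for $\alpha\le10^{-2}$ with the same range of $\delta$.

For Cs we use $\lambda_1=894.593$ nm, $\lambda_2=852.347$ nm, $f_1=0.344$ and $f_2=0.715$ [20]. We choose $\mathcal NP=1.97\times10^{15}\ \mathrm{cm^{-2}}$ and the band 864.0–882.4 nm, which is 7.2 THz wide. Here $0.702\le\theta_0\le0.869$ again, and $M<0.43\ \mathrm{THz^{-1}}$ for $w=8$ GHz. Equation (6) therefore holds for Cs as well.

The pump requirement for Rb can be estimated from the usual rate equation [19]. Let $R_p$ be the local pumping rate, $\Gamma$ the effective spin-loss rate, and $\boldsymbol\Omega$ the electron Larmor vector of the stray field. The steady state obeys $\boldsymbol\Omega\times\mathbf P+R_p(\hat{\mathbf z}-\mathbf P)-\Gamma\mathbf P=0$, which gives

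$$
1-P_z\le\Gamma/R_p+\Omega_\perp^2/R_p^2 .
$$

At density $n$, each spectral component of the pump decays at a rate of at most $n\sigma_0(1-P_z)$ per unit length, where $\sigma_0=r_ecf_1/\gamma$. Hence $dR_p/dz\ge-n\sigma_0(\Gamma+\Omega_\perp^2/R_p)$. The rate stays above half its entrance value $R_0$ provided that

$$
\mathcal N\sigma_0\left(\Gamma+2\Omega_\perp^2/R_0\right)<R_0/2. \tag{7}
$$

A 2 W pump with a 2 mm radius and a 20 GHz linewidth supplies $R_0\approx2.5\times10^7\ \mathrm{s^{-1}}$. We assume $\Gamma=4\times10^3\ \mathrm{s^{-1}}$, about twice the loss expected from diffusion out of the beam, and a transverse field below 5 mG. Equation (7) then holds and $P>0.999$. This estimate omits the thin depolarized layers at the windows.

The pumped atoms occupy a dark state, with an excited fraction of at most about $10^{-4}$. Multiplying this by the absorption suggests an added noise of order $10^{-6}$ photons per mode or less, once the pump is filtered out.

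The Doppler mechanism of Refs. [3,4] cannot reach such a band with a comparable number of atoms. Suppose that each velocity class responds independently and without gain, and that reversing the probe changes only the sign of its Doppler shift. For any control fields, the forward and backward complex phases then have the form

$$
\Phi_{f,b}(\nu)=\int\frac{d\mu(\zeta,v)}{\zeta\pm v/\lambda-\nu-i0}.
$$

The positive measure $\mu$ distributes oscillator strength over the resonance frequency $\zeta$ and the velocity $v$. Its velocity marginal is at most $S=\mathcal N_{\rm tot}r_ecf/2$ times the Maxwell distribution. Here $\mathcal N_{\rm tot}$ is the total column density and $f\le1.05$ is the strength of the doublet.

Consider a band of width $B$ centered at $\nu_c$, and put $y=2(\nu-\nu_c)/B$. We average $D=\Phi_f-\Phi_b$ with the normalized weight $g(y)=(8/3\pi)(1-y^2)^{3/2}$. The Cauchy transform $h(Z)=\int_{-1}^1g(y)\,dy/(Z-y)$ satisfies

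$$
h'(Z)=\int_{-1}^1\frac{g'(y)\,dy}{Z-y}=-4\left(Z-\sqrt{Z^2-1}\right)^2,
$$

so $|h'|\le4$. Each resonance contributes $2/B$ times the difference of $h$ at two points separated by $4|v|/\lambda B$. The band average therefore obeys

$$
|\overline D|\le\frac{32\,S\,\langle|v|\rangle}{\lambda B^2}. \tag{8}
$$

A 20 dB absorptive isolator needs $|\overline D|\ge2.3$, and a circulator based on a $\pi$ phase difference needs more. Three of our Rb cells have $S=1.16\times10^{13}$ Hz and $\langle|v|\rangle/\lambda=0.21$ GHz, for which Eq. (8) gives $B<0.19$ THz. Such a device would need over 250 times as many atoms to cover 3 THz.

*Isolator.* We define the isolation ratio as $10\log_{10}(T_f/T_b)$, where $T_f$ and $T_b$ are the forward and backward transmissions. Place one cell between polarizers that differ in angle by $\pi/4-\delta_j$, and write $\vartheta=\delta+i\kappa$. By Eq. (2), the two amplitudes are

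$$
t_f=e^{i\varphi}\cos(\vartheta+\delta_j),\qquad t_b=-e^{i\varphi}\sin(\vartheta-\delta_j). \tag{9}
$$

For $\delta_j=0$, Eq. (6) already gives more than 20 dB of isolation and at most 0.05 dB of loss over the entire band.

Next we cascade three cells between four polarizers with staggered angles, as is done for magnetic isolators [23]. We set $\epsilon=0.1$ and use the Chebyshev offsets $0$ and $\pm\delta_1$, where $\sin\delta_1=(\sqrt3/2)\sin\epsilon$. The product of the backward amplitudes gives

$$
T_b=e^{-6\alpha}\,\frac{\sin^6\epsilon}{16}\,\left|4Y^3-3Y\right|^2,\qquad Y=\frac{\sin\vartheta}{\sin\epsilon}.
$$

Write $Y=Y_1+iY_2$. Then $|Y_1|\le1$ and $|Y_2|\le\sinh\alpha/\sin\epsilon$. The real part of the cubic is $4Y_1^3-3Y_1-12Y_1Y_2^2$, and its imaginary part is $Y_2(12Y_1^2-3-4Y_2^2)$. For the forward direction we use $|\cos(u+i\kappa)|\ge|\cos u|$ for real $u$. We obtain

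$$
\begin{aligned}
T_b&\le e^{-6\alpha}\,\frac{\sin^6\epsilon}{16}\left[(1+12Y_2^2)^2+81Y_2^2\right],\\
T_f&\ge e^{-6\alpha}\cos^2\epsilon\left(1-\tfrac74\sin^2\epsilon\right)^2 .
\end{aligned} \tag{10}
$$

For $\alpha\le10^{-3}$, these bounds are $6.3\times10^{-8}e^{-6\alpha}$ and $0.955\,e^{-6\alpha}$. The isolation ratio thus exceeds 71 dB, and the insertion loss is below 0.23 dB, at every frequency in the band. For $\alpha\le10^{-2}$ the figures are 68 dB and 0.46 dB.

*Circulator.* A circulator should deliver the light that an isolator discards, so we replace the intermediate polarizers by retarders $\mathsf W(\beta)=\mathrm{diag}(e^{-i\beta/2},e^{i\beta/2})$. The probe crosses a polarizing beam splitter (PBS), one cell, a retarder $\mathsf W(2\beta)$, two more cells, a retarder $\mathsf W(-\beta)$, and a second PBS at 45°. The first PBS defines ports 1 and 3, and the second defines ports 2 and 4. Apart from the factor $e^{3i\varphi}$, the forward matrix is

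$$
U(\theta)=\mathsf R(-\pi/4)\,\mathsf W(-\beta)\,\mathsf R(2\theta)\,\mathsf W(2\beta)\,\mathsf R(\theta). \tag{11}
$$

For $\beta=60^\circ$ this is the optical analog of the $90_0180_{120}$ composite pulse [24].

With $b=\cos\beta$, multiplying out Eq. (11) gives, for any complex $\theta$,

$$
\begin{aligned}
U_{11}&=\tfrac1{\sqrt2}(2b\sin2\theta+1)\left(e^{-i\beta/2}\cos\theta-e^{i\beta/2}\sin\theta\right),\\
U_{21}&=\tfrac1{\sqrt2}(2b\sin2\theta-1)\left(e^{-i\beta/2}\cos\theta+e^{i\beta/2}\sin\theta\right).
\end{aligned} \tag{12}
$$

The entries $U_{22}$ and $-U_{12}$ follow from $U_{11}$ and $U_{21}$ by $\beta\to-\beta$.

Reciprocal elements are transposed on reversal, whereas a cell keeps the matrix $\mathsf R(\theta)=\mathsf R(-\theta)^T$. The backward matrix is therefore $U(-\theta)^T$. Equation (12) shows that $U_{11}(-\theta)=-U_{21}(\theta)$ and $U_{21}(-\theta)=-U_{11}(\theta)$. When the forward matrix is diagonal, the backward matrix is antidiagonal, and light circulates as $1\to2\to3\to4\to1$.

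For real $\theta$, put $q=\sin2\theta$. The probability of leaving by the wrong port is the same for all four inputs:

$$
|U_{21}|^2=\tfrac12(1+bq)(1-2bq)^2=\tfrac12\left[1-(3bq-4b^3q^3)\right].
$$

The window $|\delta|\le\epsilon$ corresponds to $a\le q\le1$, with $a=\cos2\epsilon$. The errors at its two ends are equal when $4b^2(1+a+a^2)=3$. For $\epsilon=0.1$ this gives $b=0.505025$, $\beta=59.67^\circ$, and a maximum error $E_3=7.60\times10^{-5}$.

To include dichroism, let $q=\cos2\delta$. We use

$$
\sin2\theta=q\cosh2\kappa-i\sin2\delta\sinh2\kappa,
$$

$$
\left|e^{-i\beta/2}\cos\theta\pm e^{i\beta/2}\sin\theta\right|^2=\cosh2\kappa\pm bq\mp\sin\beta\sinh2\kappa .
$$

Since $|2bq-1|\le0.01009$ in the window, Eq. (12) yields

$$
\begin{aligned}
|U_{21}|^2&\le\frac{e^{2\alpha}+b}{2}\Big\{\big[0.01009+2b(\cosh2\alpha-1)\big]^2+4b^2\sin^22\epsilon\,\sinh^22\alpha\Big\},\\
|U_{11}|^2&\ge(1-E_3)\left(1-\frac{2\alpha}{1-b}\right).
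\end{aligned} \tag{13}
$$

These bounds are unchanged by $\beta\to-\beta$, so they apply to all four routes. For $\alpha\le10^{-3}$ they are $7.7\times10^{-5}$ and $0.9958$. The isolation exceeds 41 dB and the loss, including the factor $e^{-6\alpha}$, is below 0.05 dB. The contrast $(T_{\max}-T_{\min})/(T_{\max}+T_{\min})$ exceeds 0.9998. For $\alpha\le10^{-2}$ we find 40 dB and 0.45 dB.

The retarders must be achromatic. A retardance error $d$ changes $\mathsf W$ by at most $|d|/2$ in norm, so errors totaling 2 mrad preserve 40 dB when $\alpha\le10^{-3}$.

We now show that this design is optimal and extend it to more cells. Consider any network in which every path makes exactly $N=2m+1$ passes through identical lossless cells. All other elements are passive, reciprocal and independent of $\theta$. Fix $0<\epsilon<\pi/4$. Let $E_N$ be the smallest $E$ for which such a network has $T_f\ge1-E$ and $T_b\le E$ between two ports, for all $|\theta-\pi/4|\le\epsilon$. We claim that

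$$
E_N=\frac{L}{1+L}\le\frac{\tan^{N+1}\epsilon}{\cos2\epsilon},\qquad L=\min_p\,\max_{a\le q\le1}|1-p(q)|, \tag{14}
$$

where $p$ runs over real odd polynomials of degree at most $N$. Moreover, a chain of $N$ cells and retarders attains $E_N$ on all four routes at once. The proof uses the polynomial methods of birefringent filter synthesis [25] and composite quantum gates [26].

For the lower bound, each amplitude is homogeneous of degree $N$ in $e^{i\theta}$ and $e^{-i\theta}$. Thus $T_f=T(\theta)$ is a trigonometric polynomial of degree at most $N$ in $2\theta$, with $0\le T\le1$. Reciprocity of the other elements gives $T_b=T(-\theta)$. The combination

$$
\tfrac12\left[T(\theta)-T(-\theta)+T(\tfrac\pi2-\theta)-T(\theta-\tfrac\pi2)\right]
$$

contains only the terms $\sin2k\theta$ with odd $k\le N$. It is therefore an odd polynomial $p(\sin2\theta)$ of degree at most $N$. In the window, $1-2E\le p\le1$, so $p/(1-E)$ differs from 1 by at most $E/(1-E)$. Hence $E\ge L/(1+L)$.

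For attainability, let $p_*$ be the minimizer in Eq. (14). By the Chebyshev alternation theorem, its error has $m+2$ alternating extrema on $[a,1]$, at least $m$ of them interior. These $m$ points and their mirror images exhaust the zeros of $p_*'$. Thus $p_*$ is monotonic on $[-a,a]$, and $|p_*|\le1+L$ on $[-1,1]$. The function

$$
T(\theta)=\frac12\left[1+\frac{p_*(\sin2\theta)}{1+L}\right]
$$

lies in $[0,1]$, is at least $1/(1+L)$ in the window, and obeys $T(-\theta)=1-T(\theta)$.

By the Fejér–Riesz theorem, $T=|F(z)|^2$ and $1-T=|G(z)|^2$ for polynomials of degree at most $N$ in $z=e^{2i\theta}$. The vector $\mathbf u=(F,G)^T=\sum_k\mathbf u_kz^k$ has unit norm on $|z|=1$. The $z^N$ coefficient of its squared norm must vanish, so $\mathbf u_0^\dagger\mathbf u_N=0$. Choose a rank-one orthogonal projector $\Pi$ with $\Pi\mathbf u_0=0$ and $\Pi\mathbf u_N=\mathbf u_N$. Then $(1-\Pi+z^{-1}\Pi)\mathbf u$ is a unit-norm polynomial vector of degree at most $N-1$.

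Repeating this step expresses $\mathbf u$ as $N$ factors $1-\Pi_k+z\Pi_k$ acting on a constant vector. Each factor equals $e^{i\theta}V_k\mathsf R(\theta)V_k^\dagger$ for some $V_k\in SU(2)$, which wave plates can realize [27]. The resulting $U$ is unitary, with $|U_{11}|^2=|U_{22}|^2=T(\theta)$. The off-diagonal entries of $U(-\theta)^T$ have squared modulus $1-T(-\theta)=T(\theta)$. All four routes therefore attain $E_N$.

Finally, put $\rho=\tan^2\epsilon$ and $q^2=(1-2y\rho+\rho^2)/(1+\rho)^2$, which maps $q\in[a,1]$ onto $y\in[-1,1]$. The Legendre generating function gives

$$
1=q(1+\rho)\sum_{k\ge0}\rho^k\mathcal P_k(y).
$$

Truncating at $k=m$ gives an odd polynomial in $q$ of degree $N$. Since $|\mathcal P_k|\le1$, its error is at most $\rho^{m+1}(1+\rho)/(1-\rho)=\rho^{m+1}/a$. This completes the proof of Eq. (14). The exponential rate is sharp, because $L\sim(1-a)(\pi am)^{-1/2}\rho^m$ as $m\to\infty$ [28].

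For $N=3$, the cubic $3bq-4b^3q^3$ has equal minima at $q=a$ and $q=1$, and reaches 1 between them. After rescaling it satisfies the alternation condition, so Eq. (11) is optimal. For $N=9$ and $\epsilon=0.36$, Eq. (14) gives $E_9<7.7\times10^{-5}$. In the lossless limit of Eq. (3), that window spans more than three quarters of the interval between the D lines.

*Conclusion.* We have designed cavity-free, magnet-free isolators and circulators that operate between the D lines of a spin-polarized vapor. Table I compares them with earlier vapor devices. The predicted Rb band is 240 times the widest 20 dB band in Ref. [11]. Throughout that band, the isolator also exceeds the peak isolation measured there.

TABLE I. Cavity-free vapor devices. The last three rows are bounds derived here for $\alpha\le10^{-3}$ and ideal auxiliary optics.

| Device | Isolation or contrast | Loss | Band |
|---|---|---|---|
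| Ref. [4], measured | 20 dB; contrast 0.902 | not quoted | near resonance |
| Ref. [6], measured | 20 dB (peak near 40 dB) | <1 dB | 1.2 GHz |
| Ref. [11], measured | 60 dB (peak 63.4 dB) | about 1 dB | 2.1 GHz |
| Ref. [11], measured | 20 dB | 1.9 dB | 12.5 GHz |
| One-cell isolator | >20 dB | ≤0.05 dB | 3.0 THz (Rb), 7.2 THz (Cs) |
| Three-cell isolator | >71 dB | <0.23 dB | same |
| Three-cell circulator | >41 dB; contrast >0.9998 | <0.05 dB | same |

These predictions require hot, shielded, temperature-stabilized cells and watt-level pumps. They exclude window reflections, window birefringence and finite polarizer extinction, which will affect measured values. The least certain atomic input is the far-wing absorption, and a tenfold increase still leaves both three-cell devices with less than 0.5 dB of loss. Such devices could route subpicosecond pulses and broadband single photons.

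[1] D. Jalas *et al.*, Nat. Photonics **7**, 579 (2013).

[2] Y. Shi, Z. Yu, and S. Fan, Nat. Photonics **9**, 388 (2015).

[3] K. Xia, F. Nori, and M. Xiao, Phys. Rev. Lett. **121**, 203602 (2018).

[4] E.-Z. Li *et al.*, Experimental demonstration of cavity-free optical isolators and optical circulators, arXiv:1908.07210.

[5] S. Zhang *et al.*, Phys. Rev. Applied **14**, 024032 (2020).

[6] C. Liang *et al.*, Phys. Rev. Lett. **125**, 123901 (2020).

[7] H.-M. Zhao, D.-D. Zheng, X.-J. Zhang, and J.-H. Wu, arXiv:2402.06113.

[8] I. Sher *et al.*, arXiv:2606.04589.

[9] J. Dai *et al.*, arXiv:2612.43653.

[10] X.-X. Hu *et al.*, Nat. Commun. **12**, 2389 (2021).

[11] Z.-B. Wang *et al.*, Self-induced optical non-reciprocity, arXiv:2210.07038.

[12] A. Mikhail *et al.*, On-chip optical isolators, arXiv:2610.17862.

[13] H. Cheng *et al.*, A terahertz-bandwidth non-magnetic isolator, Nat. Photonics (2025).

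[14] K. Han *et al.*, Integrated broadband optical isolator via dynamic rotating destructive interference, preprint (2025).

[15] W. Happer and B. S. Mathur, Phys. Rev. **163**, 12 (1967).

[16] E. Vliegen *et al.*, Nucl. Instrum. Methods A **460**, 444 (2001).

[17] K. L. Corwin, S. J. M. Kuppens, D. Cho, and C. E. Wieman, Phys. Rev. Lett. **83**, 1311 (1999).

[18] M. Berent, A. A. Rangelov, and N. V. Vitanov, J. Opt. Soc. Am. A **30**, 149 (2013); see also arXiv:2305.06431.

[19] S. Appelt *et al.*, Phys. Rev. A **58**, 1412 (1998).

[20] D. A. Steck, *Rubidium 85 D Line Data* and *Cesium D Line Data*.

[21] M. V. Romalis, E. Miron, and G. D. Cates, Phys. Rev. A **56**, 4569 (1997).

[22] C. Ottinger, R. Scheps, G. W. York, and A. Gallagher, Phys. Rev. A **11**, 1815 (1975).

[23] K. Shiraishi and S. Kawakami, Opt. Lett. **12**, 462 (1987).

[24] M. H. Levitt, Prog. Nucl. Magn. Reson. Spectrosc. **18**, 61 (1986).

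[25] S. E. Harris, E. O. Ammann, and I. C. Chang, J. Opt. Soc. Am. **54**, 1267 (1964).

[26] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[27] R. Simon and N. Mukunda, Phys. Lett. A **143**, 165 (1990).

[28] A. Eremenko and P. Yuditskii, J. Anal. Math. **101**, 313 (2007).
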